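\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{Assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bF}{\bar F}

\begin{document}

\title{The effect of heavy-tailed absences and immunity on the epidemic threshold of power law random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a random graph with power law degrees, the contact process persists at every positive infection rate. Recent work shows that this remains true when vertices are isolated or immune for exponentially distributed times. We determine what happens when these times have a power law tail, as periods of inactivity in human contact data often do. In the contact process with absences, every vertex leaves the network at rate $1$, whatever its state, and returns healthy after a time $W$. Suppose that the graph is a configuration model on $n$ vertices with degree exponent $\gamma>2$, and that $\prob(W>t)\asymp t^{-a}$ with $a>1$. We prove that the epidemic threshold is positive if and only if $a<\gamma-2$. When $a\ge\gamma-2$, a positive fraction of the graph stays infected for a time exponential in $n$, at every infection rate. When $a<\gamma-2$ and the infection rate is small, the infected fraction decays to zero on a time scale that does not grow with $n$. Thus a mechanism that ignores degrees, and that removes vertices for an arbitrarily small fraction of the time, can restore the threshold.

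We also treat the SIRS model with immunity period $W$. Its threshold is zero when $a\ge\gamma-2$ and positive when $a<\gamma-3$. In particular, waning immunity with finite mean can restore the threshold on a power law graph, although exponentially distributed immunity cannot.
\end{abstract}

\section{Introduction}

The \textit{contact process} of Harris \cite{Harris} is the basic stochastic model of an infection that can be caught repeatedly. Infected vertices of a graph recover at rate $1$ and transmit along each edge at rate $\lambda$. On random graphs with power law degrees its epidemic threshold is zero: vertices of high degree keep the infection alive however small $\lambda$ is \cite{BBCS,CD}.

It is natural to ask whether the threshold returns if vertices are removed from circulation from time to time, by isolation, immunity or inactivity. For temporary immunity, a positive answer was predicted in \cite{FSP}. Chatterjee, Sivakoff and Wascher \cite{CSW} proved that the answer is negative, and related results were obtained in \cite{HDM,LN,GKK}. These results concern removal times with an exponential law. Observed periods of inactivity, however, often have power law tails \cite{Bar}, and the effect of this ``burstiness'' on spreading is a central question in the study of temporal networks \cite{VRLB,Kar,HS}. To our knowledge, it was not known whether heavy tails in time can overcome heavy tails in the degrees.

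We answer this question for the \textit{contact process with absences}, in which each vertex alternates between being present and absent independently of the infection. If the degrees have power law exponent $\gamma$ and an absence exceeds $t$ with probability of order $t^{-a}$, then the threshold is positive exactly when $a<\gamma-2$. The exponent $\gamma-2$ is that of the tail of the degree of a random neighbor. So the threshold is restored exactly when absences have a heavier tail than the degrees that the infection meets.

The same methods apply to the \textit{SIRS model with general immunity}, in which a vertex is removed only when it recovers. This process is neither Markovian nor attractive. We show that both behaviors occur for it as well, and we locate the change between $a=\gamma-3$ and $a=\gamma-2$.

Our starting point is the pair of ideas in \cite{CSW}. The first is to let removals act regardless of the state of a vertex, which gives an attractive comparison process. The second is the star of stars: a vertex of high degree outlasts its own removal if its neighbors can hold the infection without it. With heavy tails one such step is far from enough, so we iterate it, and $a=\gamma-2$ is the point at which the gain in lifetime balances the loss in probability. For the converse we must show that no other structure does better. We do this with a comparison from above and a recursion for the lengths of time that subtrees remain infected.

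\section{Main Results}

Let $G=(V,E)$ be a finite graph, let $\lambda>0$, and let $W\ge0$ be a random variable. In the \textbf{contact process with absences}, each vertex is healthy (state $0$), infected (state $1$) or absent (state $-1$), and the rules are these.
\begin{enumerate}
\item A vertex in state $0$ moves to state $1$ at rate $\lambda$ times the number of edges that join it to infected vertices.
\item A vertex in state $0$ or $1$ moves to state $-1$ at rate $1$.
\item A vertex that enters state $-1$ stays there for an independent copy of $W$, and then moves to state $0$.
\end{enumerate}
The \textbf{SIRS model with general immunity} has the same rules, except that the second is replaced by
\begin{enumerate}
\item[$2'$.] A vertex in state $1$ moves to state $-1$ at rate $1$.
\end{enumerate}
We allow $W$ to have an atom at zero, and an absence of length zero is an ordinary recovery. If $W=0$, both models are the classical contact process. If the law of $W$ is a mixture of an atom at zero and an exponential law, then up to a change of time scale the first model is that of Remenik \cite{Rem}, and the second includes the isolation model of \cite{CSW}.

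\begin{Assumption}\label{ass:graph}
$G$ is the configuration model on $n$ vertices whose degrees are independent copies of $D\ge1$, with one half-edge added if their sum is odd. For some $\gamma>2$,
$$
\prob(D\ge k)\asymp k^{1-\gamma},\qquad\text{and}\qquad \nu:=\E[D(D-1)]/\E D\in(1,\infty].
$$
\end{Assumption}

\begin{Assumption}\label{ass:tail}
For some $a>1$, the tail $\bF(t):=\prob(W>t)$ satisfies $\bF(t)\asymp t^{-a}$ for $t\ge1$.
\end{Assumption}

Both models start with every vertex infected, and $I_t$ is the infected set at time $t$. Probabilities include the randomness of $G$. Define the \textbf{limiting prevalence}
$$
\rho(\lambda)=\lim_{t\to\infty}\ \limsup_{n\to\infty}\ \sup_{s\ge t}\ \frac{\E|I_s|}{n}.
$$
A model has a \textbf{positive epidemic threshold} if $\rho(\lambda)=0$ for all sufficiently small $\lambda>0$.

\begin{theorem}\label{thm:survival}
Let $G$ satisfy Assumption~\ref{ass:graph}, and suppose that $\bF(t)=O(t^{-a})$ for some $a>1$ with $a\ge\gamma-2$. Then, in both models, for every $\lambda>0$ there is $c>0$ such that
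$$
\prob\big(|I_t|\ge cn\text{ for all }t\le e^{cn}\big)\to1\qquad\text{as }n\to\infty.
$$
\end{theorem}

\begin{theorem}\label{thm:absence}
Suppose that Assumptions~\ref{ass:graph} and~\ref{ass:tail} hold with $a<\gamma-2$. Then the contact process with absences has a positive epidemic threshold.
\end{theorem}

Together these give the full classification, including the boundary case.

\begin{corollary}\label{cor:iff}
Under Assumptions~\ref{ass:graph} and~\ref{ass:tail}, the contact process with absences has a positive epidemic threshold if and only if $a<\gamma-2$.
\end{corollary}

The criterion does not involve the fraction of time $\E W/(1+\E W)$ that a vertex spends absent. This fraction can be close to $0$ while the threshold is positive, and close to $1$ while it is zero.

\begin{theorem}\label{thm:sirs}
Suppose that Assumptions~\ref{ass:graph} and~\ref{ass:tail} hold with $a<\gamma-3$. Then the SIRS model with general immunity has a positive epidemic threshold.
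\end{theorem}

We do not settle the range $\gamma-3\le a<\gamma-2$ for the SIRS model. The loss arises because a vertex that is seldom reinfected has few chances to draw a long immunity period. We also note that Theorems~\ref{thm:absence} and~\ref{thm:sirs} concern the infected fraction. They do not bound the time at which the last infection in $G$ disappears.

\section{Background and related results}

\textbf{The contact process on random graphs.}
Mean-field theory predicts a positive threshold when $\gamma>3$ \cite{PV}. Berger, Borgs, Chayes and Saberi \cite{BBCS} proved that the threshold is zero on preferential attachment graphs, and Chatterjee and Durrett \cite{CD} proved it for the configuration model with any $\gamma>3$. The survival time is in fact exponential in $n$ \cite{MMVY}. For general degree laws, the threshold is positive exactly when the degree has an exponential moment \cite{HD,BNNS}. Our proof of Theorem~\ref{thm:absence} builds on the method of Bhamidi, Nam, Nguyen and Sly \cite{BNNS}, who attach a permanently infected parent to each subtree and bound the mean excursion time recursively.

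\textbf{Isolation and temporary immunity.}
With exponential immunity, the SIRS model survives on a star for only a polynomial time \cite{LNY}. This is the basis of the prediction in \cite{FSP}. Nevertheless, on power law graphs it survives for time $\exp(n^{1-\eta})$ at every infection rate \cite{CSW,HDM}. Lam and Nguyen \cite{LN} prove long persistence on random graphs and strong survival on Galton--Watson trees, and G\"obel, Klodt and Krejca \cite{GKK} study connected stars. The new content of Theorem~\ref{thm:survival} is the case of heavy-tailed $W$, down to the exponent that Theorem~\ref{thm:absence} shows to be optimal for absences.

\textbf{Other ways to restore a threshold.}
A positive threshold on power law graphs is known when curing rates grow with the degree \cite{BCGS}, when transmission is penalized according to degree \cite{BKV,COSS}, and in some regimes when the graph is continually resampled \cite{JM}. In our models the underlying graph is fixed, and all vertices follow the same rule.

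\textbf{Non-Markovian dynamics.}
The slowing of epidemics by bursty activity has mostly been studied with data, simulations and approximations \cite{VRLB,Kar,HS}. Rigorous work on contact processes with renewal clocks has focused on lattices \cite{FMMV,FMUV,HUVV}. There the competition between the two tails does not arise.

\section{Graphical construction}\label{sec:graphical}

We use the following independent Poisson processes on $\mathbb R$.
\begin{enumerate}
\item[(G1)] Each directed edge carries \textbf{arrows} at rate $\lambda$.
\item[(G2)] Each vertex carries \textbf{marks} at rate $1$. A mark at time $s$ has an independent copy $W_s$ of $W$, and its \textbf{interval} is $[s,s+W_s]$.
\end{enumerate}
An arrow from an infected vertex to a healthy one transmits the infection. A vertex that accepts a mark is in state $-1$ during the interval of that mark. In the contact process with absences, a mark at a positive time is accepted if the vertex is in state $0$ or $1$. In the SIRS model it is accepted if the vertex is in state $1$.

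A \textbf{path} moves forward in time, stays at a vertex or jumps along an arrow, and makes finitely many jumps. Given a family of time intervals at each vertex, the path \textbf{avoids} them if it is never at a vertex during one of that vertex's intervals. In the contact process with absences, $I_t$ is the set of vertices reached at time $t$ by paths from time $0$ that avoid the accepted intervals.

We will use one published fact about $G$. Define the forward degree $\hat D$ by
$$
\prob(\hat D=k)=(k+1)\prob(D=k+1)/\E D .
$$
Under Assumption~\ref{ass:graph} we have $\E\hat D=\nu$ and
\begin{equation}\label{eq:forward}
\prob(\hat D\ge k)\ge ck^{2-\gamma}\ \text{ for }k\ge1,\qquad \E[\hat D^{s}]<\infty\ \text{ for }0<s<\gamma-2.
\end{equation}
Let $\cT$ be the Galton--Watson tree in which the root has offspring distribution $D$ and all other vertices have offspring distribution $\hat D$. For each fixed radius, the empirical distribution of the rooted balls of $G$ converges in probability to the law of the ball around the root of $\cT$ \cite[Theorem 4.1]{vdH}. We call this \textbf{local convergence}. By Chebyshev's inequality it also holds when the edges carry independent Bernoulli labels.

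\section{Persistence}\label{sec:persistence}

\subsection{Overview}

Suppose that a subtree can hold the infection for time $\ell$, and that a given neighbor leads to such a subtree with probability $q$. A vertex of degree somewhat larger than $1/q$ has many of these subtrees. It loses the infection only when it is absent for a time of order $\ell$, which first happens after a time of about $\ell^a$. A neighbor has such a degree with probability about $q^{\gamma-2}$. Thus each use of the star of stars construction multiplies
$$
\kappa=\log(1/q)/\log\ell
$$
by $(\gamma-2)/a$. Once $\kappa$ is small, these structures are close enough together to reinfect one another.

When $a=\gamma-2$ this calculation gives no gain. We obtain one by allowing the subtrees to lie at a distance of order $\log\ell$, which multiplies the number of candidates by a small power of $\ell$. We use this version in all cases.

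In this section the hypotheses of Theorem~\ref{thm:survival} hold and $\lambda>0$ is fixed. The scale $\ell$ is a large integer. Constants may depend on $\lambda$ and on the laws of $W$ and $D$, but not on $\ell$ unless we say so. The symbol $o(1)$ refers to $\ell\to\infty$, and it is uniform over the trees, paths and time intervals involved.

\subsection{Comparison process}

Following \cite{CSW}, we accept every mark, including those at negative times. Write $(x,s)\to(y,t)$ if some path from $(x,s)$ to $(y,t)$ avoids the intervals of all marks. The law of this relation is invariant under time shifts. A path that uses only a subgraph is also a path in the whole graph.

\begin{lemma}\label{lem:lower}
If $s\le0\le t$ and $(x,s)\to(y,t)$, then $y\in I_t$ in both models.
\end{lemma}

\begin{proof}
At time $0$ the path is at an infected vertex. It meets no mark, so the vertex that it occupies does not recover. When it jumps, the target is outside the intervals of all its marks and so is not in state $-1$. Hence the target is infected after the jump.
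\end{proof}

A vertex is \textbf{awake} at an integer time $i$ if none of its intervals meets $[i-1,i+1]$. This has probability $p_0=e^{-2-\E W}$. By the formula for Poisson void probabilities, a vertex is awake at two given times with probability at least $p_0^2$. We put $\lambda_1=1-e^{-\lambda}$.

At one vertex, the expected number of intervals longer than $x\ge1$ that meet a given time window of length $u$ is
\begin{equation}\label{eq:long}
\E[(u+W)\one\{W>x\}]\le C(ux^{-a}+x^{1-a}).
\end{equation}
We will repeatedly delete such long intervals to obtain independence in time. Let
$$
\Lambda(\ell)=\big\lfloor(\ell/\log^4\ell)^a\big\rfloor .
$$

\begin{lemma}\label{lem:regular}
Fix $p>0$ and put $x=\ell/\log^3\ell$. Let $E_0$ be an event determined by the intervals of one vertex that meet $[-x,x]$. Suppose that $\prob(E_0)\ge p$ and that deleting marks preserves $E_0$. Let $E_i$ be its time shift by $i$. With probability $1-o(1)$, every subinterval of $[0,\Lambda(\ell)]$ of length $\ell/10$ contains an integer $i$ for which $E_i$ occurs.
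\end{lemma}

\begin{proof}
By \eqref{eq:long}, with probability $1-o(1)$ no interval longer than $x$ meets $[-x,\Lambda(\ell)+x]$. So it suffices to prove the claim after all such intervals are deleted. Then $E_i$ depends only on the marks in $[i-2x,i+x]$ and still has probability at least $p$. A window of length $\ell/10$ contains at least $(\log^3\ell)/50$ integers spaced at least $4x$ apart, and their events are independent. The probability of failure is therefore at most $(\Lambda(\ell)+1)(1-p)^{(\log^3\ell)/50}=o(1)$.
\end{proof}

\subsection{Reservoirs and hubs}

\begin{definition}\label{def:hub}
Let $\chi\in(0,1]$. A finite tree with root $v$ is an \textbf{$(\ell,\chi)$-reservoir} if, for every $t\in[0,\ell]$, the probability that $(v,0)\to(v,t)$ inside the tree is at least $\chi$. It is an \textbf{$\ell$-hub} if $v$ has $k$ children, the subtree of each is an $(\ell,\chi)$-reservoir, and $k\chi\lambda_1^2\ge\log^2\ell$, for some $k$ and $\chi$.
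\end{definition}

A single vertex is an $(\ell,e^{-\ell-\E W})$-reservoir, so a sufficiently large star is an $\ell$-hub. The root of an $\ell$-hub has degree at least $\log^2\ell$. We say that an $\ell$-hub with root $v$ \textbf{works} on a time window $J$ if $(v,i)\to(v,j)$ inside the hub for all awake times $i\le j$ of $v$ in $J$ with $j-i\le\ell$.

\begin{lemma}\label{lem:hub}
Consider an $\ell$-hub with root $v$.
\begin{enumerate}
\item[(a)] It works on a given window of length at most $\ell^{a^2}$ with probability $1-o(1)$.
\item[(b)] With probability $1-o(1)$, we have $(v,i)\to(v,j)$ inside the hub for all awake times $i\le j$ of $v$ in $[0,\Lambda(\ell)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Awake times with $j-i\le1$ are always connected. Let $2\le j-i\le\ell$ and let $w$ be a child of $v$. With probability $\lambda_1^2$ there is an arrow from $v$ to $w$ in $(i,i+1)$ and one from $w$ to $v$ in $(j-1,j)$. Given the times $s$ and $t$ of the first such arrows, $(w,s)\to(w,t)$ in the subtree of $w$ with probability at least $\chi$. These events are independent for different children, so all of them fail with probability at most $e^{-\log^2\ell}$. If one succeeds and $v$ is awake at $i$ and $j$, then $(v,i)\to(v,j)$. A union bound over $i$ and $j$ gives (a).

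By Lemma~\ref{lem:regular}, with probability $1-o(1)$ consecutive awake times of $v$ in $[0,\Lambda(\ell)]$ are at most $\ell$ apart. Together with (a), this gives (b).
\end{proof}

\subsection{Transmission along a path}

We move the infection between hubs by repeated attempts along a fixed path, as in \cite{CD,CSW}. Let $v_0,v_1,\dots,v_r$ be a self-avoiding path in the graph. An \textbf{outward push} occurs at the integer time $i$ if, for $k=1,\dots,r$,
\begin{enumerate}
\item[(P1)] there is an arrow from $v_{k-1}$ to $v_k$ in $(i+k-1,i+k)$, and
\item[(P2)] $v_k$ is awake at $i+k$.
\end{enumerate}
If $v_0$ is also awake at $i$, then $(v_0,i)\to(v_r,i+r)$. An \textbf{inward push} occurs at $j$ if, for $k=1,\dots,r$, the vertex $v_k$ is awake at $j-k$ and there is an arrow from $v_k$ to $v_{k-1}$ in $(j-k,j-k+1)$. If $v_0$ is also awake at $j$, then $(v_r,j-r)\to(v_0,j)$. Each push has probability $(p_0\lambda_1)^r$ and is independent of the marks of $v_0$.

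Fix $\beta\in(1/a,1)$, and define $\eta>0$ by $\eta\log(1/(p_0\lambda_1))=(1-\beta)/4$. Call a set of integers \textbf{rich} if it lies in a window of length $\ell$, has at least $\ell^{(1-\beta)/2}$ elements, and has all spacings at least $2\ell^\beta$.

\begin{lemma}\label{lem:push}
Each of the following holds with probability $1-o(1)$.
\begin{enumerate}
\item[(a)] The awake times of a given vertex in a given window of length $\ell/4$ contain a rich set.
\item[(b)] For a given rich set $S$ and a given path of length $r\le\eta\log\ell$, an outward push occurs at some time in $S$. The same is true for inward pushes.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements involve $O(\log\ell)$ vertices during a window of length at most $2\ell$. Since $a\beta>1$, \eqref{eq:long} shows that with probability $1-o(1)$ no interval longer than $\ell^\beta$ is involved. Delete all such intervals. Events of the types above, at times at least $2\ell^\beta$ apart, are then independent, and their probabilities have not decreased.

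For (a) we have at least $\ell^{1-\beta}/10$ trials with success probability at least $p_0$, and we need only $\ell^{(1-\beta)/2}$ successes. For (b) we have at least $\ell^{(1-\beta)/2}$ trials with success probability at least $\ell^{-(1-\beta)/4}$, and we need one success.
\end{proof}

\subsection{Comparison process on a star of hubs}

\begin{definition}
A \textbf{star of $\ell$-hubs} consists of an inner $\ell$-hub with root $v$ and $\lceil\log^2\ell\rceil$ further branches at $v$. Each branch is a path of length at most $\eta\log\ell$ from $v$ to the root of an outer $\ell$-hub, together with that hub. The pieces are disjoint except at the points where they are attached.
\end{definition}

\begin{lemma}\label{lem:amplify}
Let $\chi_0=p_0^2/2$. For all large $\ell$, every star of $\ell$-hubs is a $(\Lambda(\Lambda(\ell)),\chi_0)$-reservoir with root $v$.
\end{lemma}

\begin{proof}
Put $L=\Lambda(\ell)$ and $L'=\Lambda(L)\le\ell^{a^2}$. Fix $t\le L'$ and let $t_*=\lfloor t\rfloor$. The vertex $v$ is awake at $0$ and at $t_*$ with probability at least $p_0^2$. On this event it suffices to have $(v,0)\to(v,t_*)$, and we show that this fails with probability $o(1)$. If $t\le L$, this follows from Lemma~\ref{lem:hub}(b). Suppose that $t>L$.

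Call an integer $i$ \textbf{good} if the awake times of $v$ contain a rich set $S^-(i)\subset[i,i+\ell/2]$ and a rich set $S^+(i)\subset[i+\ell/2,i+\ell]$. By Lemma~\ref{lem:push}(a), a given integer is good with probability $1-o(1)$. Since $\ell+1\le L/\log^3L$, Lemma~\ref{lem:regular} applies at scale $L$. So, with probability $1-o(1)$, both $0$ and $t_*-\ell$ are good and every subinterval of $[0,L']$ of length $L/10$ contains a good integer. We can then choose good integers
$$
0=i_0<i_1<\dots<i_m=t_*-\ell,\qquad L/10\le i_{k+1}-i_k\le L/2 .
$$
Indeed, we take steps of length between $L/10$ and $L/5$ until the remaining distance is at most $L/2$. Condition on the marks of $v$, which determine all these choices.

Fix $k<m$ and a branch whose path has length $r$ and ends at $y$. By Lemmas~\ref{lem:push}(b) and~\ref{lem:hub}(b), the following hold together with probability at least $1-e^{-1}$.
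\begin{enumerate}
\item[(B1)] An outward push occurs at some $i\in S^+(i_k)$.
\item[(B2)] The outer hub connects all awake times of $y$ in $[i_k,i_k+L]$.
\item[(B3)] An inward push occurs at some $j\in S^-(i_{k+1})$.
\end{enumerate}
They imply $(v,i)\to(y,i+r)\to(y,j-r)\to(v,j)$. The branches are independent. Hence the probability that all branches fail for some $k$ is at most $L'e^{-\log^2\ell}=o(1)$.

Finally, the inner hub works on $[0,L']$ with probability $1-o(1)$. It then connects time $0$ to the departure time in $S^+(i_0)$, each arrival time in $S^-(i_k)$ to the departure time in $S^+(i_k)$, and the last arrival time to $t_*$. Concatenating these paths gives $(v,0)\to(v,t_*)$.
\end{proof}

\subsection{Main result for power law random graphs}

We first iterate Lemma~\ref{lem:amplify} on a tree. Put $r(\ell)=\lfloor(\eta/3)\log\ell\rfloor$.

\begin{lemma}\label{lem:gw}
Consider a Galton--Watson tree whose offspring variable $Z$ satisfies $\E Z>1$ and $\prob(Z\ge k)\ge ck^{-a}$ for $k\ge1$. Let $g(\ell)$ be the probability that some vertex in generation $r(\ell)$ is the root of an $\ell$-hub formed from its descendants. Then $\limsup_{\ell\to\infty}g(\ell)>0$.
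\end{lemma}

\begin{proof}
Let $q(\ell)$ be the probability that the tree contains an $(\ell,\chi_0)$-reservoir with the same root, and let $h(\ell)$ be the corresponding probability for an $\ell$-hub. Since $\ell$-hubs exist for every $\ell$, Lemma~\ref{lem:amplify} shows that $(\ell,\chi_0)$-reservoirs exist for every $\ell$. Since $Z$ is unbounded, it follows that $q(\ell)>0$.

Among $\lceil8k/p\rceil$ independent trials with success probability at least $p$, there are at least $k$ successes with probability at least $1/2$. Applying this to the children of the root gives
\begin{equation}\label{eq:h}
h(\ell)\ge c\big(q(\ell)/\log^2\ell\big)^a .
\end{equation}
Truncate $Z$ so that its mean $\nu_0$ is still larger than $1$. By the Paley--Zygmund inequality, generation $r$ has at least $\nu_0^r/2$ vertices with probability bounded below uniformly in $r$. The subtrees of these vertices are independent, so
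\begin{equation}\label{eq:g}
g(\ell)\ge c\min\{1,\ell^{\epsilon}h(\ell)\},\qquad\text{where }\epsilon=(\eta/3)\log\nu_0 .
\end{equation}
Now use half of the children of the root to find an inner hub, and the other half to find the branches of a star of $\ell$-hubs. By Lemma~\ref{lem:amplify},
\begin{equation}\label{eq:q}
q(\Lambda(\Lambda(\ell)))\ge c\big(\min\{q(\ell),g(\ell)\}/\log^2\ell\big)^a .
\end{equation}

Take $\ell_0$ large and let $\ell_{k+1}=\Lambda(\Lambda(\ell_k))$. Put $x_k=\log\ell_k$, $y_k=\log(1/q(\ell_k))$ and $\kappa_k=y_k/x_k$. Then $x_{k+1}=a^2x_k-O(\log x_k)$, and \eqref{eq:h}--\eqref{eq:q} give
$$
y_{k+1}\le a\max\{y_k,\ ay_k-\epsilon x_k\}+O(\log x_k).
$$
Therefore
$$
\kappa_{k+1}\le(1+e_k)\max\{\kappa_k/a,\ \kappa_k-\epsilon/a\}+e_k,\qquad e_k=C(\log x_k)/x_k .
$$
The $x_k$ grow geometrically, so $\sum e_k<\infty$. Since $1+\kappa_{k+1}\le(1+e_k)(1+\kappa_k)$, the sequence $\kappa_k$ is bounded. Its upper limit $\kappa$ satisfies $\kappa\le\max\{\kappa/a,\kappa-\epsilon/a\}$, and hence $\kappa=0$. By \eqref{eq:h} we get $\ell_k^\epsilon h(\ell_k)\to\infty$, and \eqref{eq:g} completes the proof.
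\end{proof}

To connect the hubs in $G$ we use the sprinkling method of Ajtai, Koml\'os and Szemer\'edi \cite{AKS}.

\begin{proof}[Proof of Theorem~\ref{thm:survival}]
Choose $\varepsilon>0$ with $(1-\varepsilon)\nu>1$. Cut each edge of $G$ into two \textbf{free} half-edges, independently with probability $\varepsilon$, and let $G'$ be what remains. Given $G'$ and its free half-edges, the pairing of the free half-edges in $G$ is uniform.

By local convergence, $G'$ seen from a typical free half-edge is a Galton--Watson tree with offspring $Z\sim\mathrm{Binomial}(\hat D,1-\varepsilon)$. By \eqref{eq:forward} and $a\ge\gamma-2$, Lemma~\ref{lem:gw} applies. So there are $c_1>0$ and arbitrarily large $\ell$ with $g(\ell)\ge c_1$. We consider only such $\ell$.

For a free half-edge $e$, let $B(e,R)$ be the ball of radius $R$ in $G'$ around its vertex. Call $e$ \textbf{served} if
\begin{enumerate}
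\item[(S1)] $B(e,R)$ contains an $\ell$-hub whose root $y(e)$ lies in $B(e,r(\ell))$, and
\item[(S2)] the vertices of $B(e,2R)$ carry at most $K$ half-edges.
\end{enumerate}
Choose $R\ge r(\ell)$ and then $K$ large, depending on $\ell$. By local convergence, with high probability the number $m$ of served half-edges is at least $c_2n$, where $c_2=\varepsilon c_1\E D/2$ does not depend on $\ell$. By (S2), each vertex lies in $B(e,R)$ for at most $K$ served half-edges $e$.

Fix one hub for each served half-edge, and group the served half-edges into \textbf{cells} according to the root $y(e)$. Each cell has at most $K$ elements. With high probability there are at most $2n\E D$ half-edges in all, and the number of cells is $N\le2n\prob(D\ge\log^2\ell)$.

A \textbf{link} is an ordered pair $(e,e')$ of served half-edges that are paired in $G$. Let $A$ and $B$ be unions of cells, each of size at least $m/2$. Expose the partners of unpaired half-edges of $A$, one at a time, for $\lfloor c_2n/8\rfloor$ steps. At each step the partner lies in $B$ with conditional probability at least $c_2/(8\E D)$. So there are $c_3,c_4>0$, independent of $\ell$, such that there are at least $c_3n$ links in $A\times B$ except with probability $e^{-c_4n}$. If $\ell$ is large, then $4^N\le e^{c_4n/2}$. Thus, with high probability,
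\begin{equation}\label{eq:expand}
A\times B\text{ contains at least $c_3n$ links, for all unions of cells with }|A|,|B|\ge m/2 .
\end{equation}
From now on fix $G$ and $G'$ with all these properties.

Let $J_j=[j\ell/3,(j+1)\ell/3)$. For each link $(e,e')$, fix a self-avoiding path from $y(e)$ to $y(e')$ with vertices in $B(e,R)\cup B(e',R)$ and length at most $2r(\ell)+1\le\eta\log\ell$. It may have length zero. The link \textbf{succeeds at step $j$} if
\begin{enumerate}
\item[(L1)] there are $i,i'\in J_j$ such that $y(e)$ is awake at $i$, $y(e')$ is awake at $i'$, and $(y(e),i)\to(y(e'),i')$ along the fixed path,
\item[(L2)] the hub of $e'$ works on $J_j\cup J_{j+1}\cup J_{j+2}$, and
\item[(L3)] $y(e')$ has an awake time in $J_{j+2}$.
\end{enumerate}
By Lemmas~\ref{lem:hub}(a) and~\ref{lem:push}, this has probability $1-o(1)$. We now fix $\ell$ so large that the expected number of links that fail at a given step is less than $c_3n/2$.

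Assign each arrow to the vertex that it leaves. The success of a link depends on at most $2K$ vertices, and each vertex affects at most $2K$ links. So the links can be divided into $4K^2+1$ classes, within each of which the events are independent. Hoeffding's inequality, applied in each class, gives $c_5>0$ such that $c_3n$ or more links fail at a given step with probability at most $e^{-c_5n}$, for large $n$. Hence, with high probability, fewer than $c_3n$ links fail at each step $j$ with $-1\le j\le e^{c_5n/2}$. No independence between steps is needed.

Call a cell with root $y$ \textbf{lit} at step $j$ if, for every awake time $i\in J_j$ of $y$, we have $(x,s)\to(y,i)$ for some $x$ and some $s\le0$. Let $A_j$ be the union of the lit cells. All cells are lit at step $-1$. Suppose that $|A_j|\ge m/2$, and let $B$ be the union of the cells that receive no successful link from $A_j$ at step $j$. By \eqref{eq:expand}, $|B|<m/2$. Every cell outside $B$ is lit at step $j+1$, by (L1) and (L2). So $|A_{j+1}|\ge m/2$.

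There are at least $m/(2K)$ cells outside $B$. By (L1)--(L3) and Lemma~\ref{lem:lower}, each has a half-edge $e'$ such that $B(e',R)$ meets $I_t$ for all $t\in J_{j+1}$. Each vertex lies in at most $K$ of these balls. Therefore $|I_t|\ge c_2n/(2K^2)$ for all $t\le e^{c_5n/2}$.
\end{proof}

\section{Extinction}\label{sec:extinction}

\subsection{Overview}

We now need a comparison in the opposite direction. We dominate both models by a process in which each vertex $v$ is blocked at Poisson times for a fixed duration $\theta_v$, which we choose according to its degree.

On a tree, a block at $v$ clears the whole subtree of $v$ if the subtree of each child is free of infection at some moment during the block. These moments need not coincide, and this is the advantage of a block over a recovery. We take a block into account only when it ends. The result is a monotone Markov process that records how long each subtree has been continuously occupied. We bound the first two moments of its excursions recursively, and find a combination of them for which the recursion closes.

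\subsection{The block process}

Let each vertex $v$ have parameters $\theta_v\ge1$ and $\delta_v\in(0,1]$. In the \textbf{block process}, $v$ carries a Poisson process $\Pi_v$ of rate $\delta_v$ on $\mathbb R$, and each $s\in\Pi_v$ starts a \textbf{block} $[s,s+\theta_v]$. These processes are independent of each other and of the arrows. Infection travels along the paths that avoid all blocks.

For the next two lemmas, let the arrows have rate $2\lambda$. Let $\zeta_t$ be the set of vertices reached at time $t$ by paths from time $0$ that avoid all blocks starting at positive times. Write $d_v$ for the degree of $v$.

\begin{lemma}\label{lem:upper-absence}
Under Assumption~\ref{ass:tail} there is $c>0$ with the following property. If $\delta_v\le c\theta_v^{-a}$ for all $v$, then the contact process with absences can be coupled with the block process so that $I_t\subseteq\zeta_t$ for all $t$.
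\end{lemma}

\begin{proof}
We thin the arrows to rate $\lambda$. It remains to construct the absences of one vertex so that they cover its blocks. We drop the subscript $v$ and ignore the points of $\Pi$ before time $0$.

While the vertex is present, start an absence at the next point of $\Pi$ or of an independent Poisson process of rate $1-\delta$. Shift time so that this absence starts at $0$. Then $0\in\Pi$ with probability $\delta$, independently of the past. Call $t\ge0$ \textbf{covered} if $\Pi$ meets $[(t-\theta)^+,t]$. We need a randomized stopping time $W'$ that has the law of $W$ and is not covered. Ending the absence at $W'$ then covers all blocks started so far, and the construction restarts by the strong Markov property of $\Pi$.

For a bounded function $f$, put
$$
Cf(t)=\delta e^{-\delta t}\one\{t\le\theta\}+\int_{(t-\theta)^+}^t\delta e^{-\delta(t-u)}f(u)\,du ,
$$
and let $f_0(t)=\prob(W\ge t)$. For $t\le2\theta$ we have $Cf_0(t)\le\delta(1+\E W)$. For $t>2\theta$ we have $Cf_0(t)\le\delta\theta\bF(t/2)$. By Assumption~\ref{ass:tail}, if $c$ is small then $Cf_0(t)\le\bF(t)/2$ for all $t\ge0$. Therefore
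$$
\mathsf h(dt)=\frac{\prob(W\in dt)}{f_0(t)-Cf_0(t)}
$$
is a locally finite measure whose atoms are less than $1$. Define $W'$ by stopping with hazard measure $\mathsf h$ at uncovered times, and never at covered times.

Let $f(t)=\prob(W'\ge t)$. Decomposing according to the last point of $\Pi$ before $t$ gives $\prob(W'\ge t,\ t\text{ covered})=Cf(t)$. Hence
$$
f(t)=1-\int_{[0,t)}(f-Cf)\,d\mathsf h .
$$
The function $f_0$ solves the same equation, and Gronwall's inequality gives $f=f_0$.
\end{proof}

In the SIRS model a healthy vertex cannot be made immune. Instead we arrange that an infection acquired during a block is never passed on.

\begin{lemma}\label{lem:upper-sirs}
Suppose that $\lambda\le1$ and $\delta_v\theta_v\le\bF(\theta_v)/(2+2d_v)$ for all $v$. Then the SIRS model can be coupled with the block process so that every transmission, from a vertex $v$ at a time $t$, uses an arrow of the block process and has $v\in\zeta_t$.
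\end{lemma}

\begin{proof}
Fix $v$ and drop the subscript. Put $w=\bF(\theta)$, $\varrho=1+\lambda d$ and $p=w/(2+2d)$. While it is infected, $v$ attempts transmission along each edge at rate $\lambda$, has a \textbf{long} recovery (with immunity longer than $\theta$) at rate $w$, and has a short recovery at rate $1-w$. The first of these events occurs after an exponential time of rate $\varrho$, and its type is independent of that time. So an infectious period has the law of the following mixture.
\begin{enumerate}
\item With probability $p$ it is \textbf{sterile}. It lasts for an exponential time of rate $\varrho$, has no attempts, and ends in a long recovery.
\item Otherwise, the three rates until the first event are $\lambda/(1-p)$ per edge, $(w-p\varrho)/(1-p)$ and $(1-w)/(1-p)$. After the first event they take their usual values.
\end{enumerate}
In the second case, attempts have rate at most $2\lambda$, and we obtain them by thinning the arrows. Long recoveries have rate at least $w/2\ge\delta$. We let every point of $\Pi$ in such a period trigger a long recovery, and use independent clocks for the remaining rates.

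When $v$ becomes infected at time $t$, inspect $\Pi$ at the positive times in $[t-\theta,t]$. No point $s$ in this window can have been seen earlier, because it would have led to a long recovery at a time at least $s$, and $v$ could not be reinfected by time $t$. Given the construction so far, $\Pi$ is still a Poisson process on the part of the window that has not been inspected. So we find a point with conditional probability at most $\delta\theta\le p$. With an extra coin we can make the period sterile with conditional probability exactly $p$, and always when a point is found.

This constructs the SIRS model. A period that is not sterile meets no block before it ends, and only such periods transmit. Tracing a transmission back to time $0$ gives the required path.
\end{proof}

\subsection{The age process}

In this subsection and the next we study the block process on a tree, with arrows of rate $\lambda$. Let $T$ be a finite tree with root $o$, and let $T_v$ be the subtree formed by $v$ and its descendants.

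\begin{definition}
In the \textbf{age process} on $T$, each vertex $v$ is either \textbf{clear} or has an age $A_v\ge0$. We set $A_v=-\infty$ when $v$ is clear.
\begin{enumerate}
\item Ages increase at unit speed.
\item A clear vertex $v\ne o$ takes age $0$ at an arrow from its parent, provided that the parent is not clear. A clear root takes age $0$ at rate $\lambda$.
\item When a block of $v$ ends, all of $T_v$ becomes clear, provided that $A_w\le\theta_v$ for every child $w$ of $v$.
\end{enumerate}
\end{definition}

We consider only states in which all descendants of a clear vertex are clear, a property that the rules preserve. The ends of the blocks form Poisson processes, so the age process is strong Markov. Each rule preserves the coordinatewise order, so it is also monotone. Its least state is the one in which every vertex is clear.

\begin{lemma}\label{lem:age}
Start the block process with only $o$ infected, and the age process with $A_o=0$ and all other vertices clear. Whenever $v$ is clear, $T_v$ contains no infected vertex.
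\end{lemma}

\begin{proof}
We use induction over the successive events. Infection can enter $T_v$ only by an arrow from the parent of $v$. That parent is infected and hence not clear, so $v$ is not clear after the arrow.

Now suppose that the third rule clears $T_v$ at time $t$. Each child $w$ is clear just before some time in $[t-\theta_v,t]$, and $T_w$ has no infection at that moment. Since $v$ is blocked throughout $[t-\theta_v,t]$, no infection has entered $T_w$ since then, and $v$ itself is not infected at time $t$.
\end{proof}

Consider the age process on $T_v$, with $v$ as its root. It alternates between clear periods, which are exponential with rate $\lambda$, and independent \textbf{excursions}, whose length we denote by $\tau_v$. During an excursion, the subtrees of the children of $v$ evolve as independent age processes started clear. The excursion stops at the first end of a block of $v$ at which every child has $A_w\le\theta_v$. Writing $P$ and $E$ for probability and expectation on a fixed tree, put
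$$
M_v=1+\lambda E\tau_v,\qquad H_v=\frac{\lambda E\tau_v^2}{2M_v}.
$$
If $E\tau_v<\infty$, the process has a stationary law $\pi_v$, given by the expected occupation times in one cycle divided by the mean cycle length $M_v/\lambda$ \cite[Chapters VI and VII]{Asm}. Under $\pi_v$, the root is clear with probability $1/M_v$, and the expected time until it is clear is $H_v$.

\begin{lemma}\label{lem:child}
Suppose that $E\tau_w^2<\infty$, and let $\theta>0$. Let $f_w(t)$ be the probability that $A_w\le\theta$ at time $t$, for the age process on $T_w$ started clear. Let $r_w=1/\pi_w(A_w\le\theta)$. Then
$$
r_w\le\min\{M_w,\ 1+2H_w/\theta\},\qquad r_wf_w(t)\ge1,\qquad\int_0^\infty\big(r_wf_w(t)-1\big)\,dt\le H_w .
$$
\end{lemma}

\begin{proof}
We drop the subscript. The cycle formula gives $1/r=(1+\lambda E[\tau\wedge\theta])/M$, so $r\le M$. In the stationary process, let $Y$ be the length of the excursion in progress at time $0$, with $Y=0$ if the root is clear. Then $EY=2H$, and by Jensen's inequality
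$$
\frac1r=E\min\{1,\theta/Y\}\ge E\frac{\theta}{\theta+Y}\ge\frac{\theta}{\theta+2H}.
$$
This proves the first claim.

Let $u(t)$ be the probability that the process started clear is clear at time $t$. That process can be coupled below the stationary one. Hence $rf(t)\ge1$ and $Mu(t)\ge1$. Also $u(t)\to1/M$ by the renewal theorem.

Let $S$ be the first time at which the stationary process is clear. Computing the expected time that it spends clear during $[0,t]$ gives $t/M=E\int_0^{(t-S)^+}u(s)\,ds$. Thus, by dominated convergence,
\begin{equation}\label{eq:u}
\int_0^t(Mu(s)-1)\,ds=M\,E\int_{(t-S)^+}^tu(s)\,ds\ \longrightarrow\ ES=H .
\end{equation}
Decomposing according to the start of the current excursion,
$$
f(t)=u(t)+\int_0^{\theta\wedge t}\lambda u(t-s)P(\tau>s)\,ds .
$$
Let $\omega$ be the probability measure proportional to a unit atom at $0$ plus $\lambda P(\tau>s)\one\{s\le\theta\}\,ds$. The last display says that $rf(t)=\int_{[0,t]}Mu(t-s)\,\omega(ds)$. Therefore
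$$
rf(t)-1\le\int_{[0,t]}(Mu(t-s)-1)\,\omega(ds).
$$
Integrating over $t$ and using \eqref{eq:u} proves the last claim.
\end{proof}

\begin{lemma}\label{lem:recursion}
For every vertex $v$ we have $E\tau_v^2<\infty$. With $w$ ranging over the children of $v$, and with $r_w$ defined using $\theta=\theta_v$,
$$
E\tau_v\le\frac1{\delta_v}\prod_wr_w,\qquad
E\tau_v^2\le2E\tau_v\bigg(\frac1{\delta_v}\prod_wr_w+\sum_wH_w\prod_{w'\ne w}r_{w'}\bigg).
$$
\end{lemma}

\begin{proof}
We use induction from the leaves, so Lemma~\ref{lem:child} applies to each child. Let $X_t$ be the product of the independent age processes on the trees $T_w$. It is monotone, with least state $\partial$ and stationary law $\pi=\prod_w\pi_w$. Let $U$ be the decreasing set of states in which $A_w\le\theta_v$ for all children $w$.

Call the end of a block of $v$ a \textbf{success} if $X_t\in U$ at that time. We let $X$ run on without being affected by successes. Let $\tau$ be the time of the first success and $N_t$ the number of successes by time $t$. Started from $\partial$, the time $\tau$ has the law of $\tau_v$.

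Put $k=\delta_v/\prod_wr_w$ and $m(t)=E_\partial N_t$. Then $E_\pi N_t=kt$ and $m'(t)=k\prod_wr_wf_w(t)\ge k$. For numbers $z_w\in[1,r_w]$ we have $\prod_wz_w-1\le\sum_w(z_w-1)\prod_{w'\ne w}r_{w'}$. So Lemma~\ref{lem:child} gives
$$
m(t)\le k(t+\Gamma),\qquad\text{where }\Gamma=\sum_wH_w\prod_{w'\ne w}r_{w'} .
$$
By monotonicity, $E_xN_t\le m(t)$ for every state $x$. The strong Markov property at $\tau$, together with $m'\ge k$, now gives
$$
E_xN_t\le1+E_x\,m(t-\tau\wedge t)\le1+m(t)-kE_x[\tau\wedge t].
$$
Take $x=\partial$, or average over $x$ with respect to $\pi$, and let $t\to\infty$. We obtain
\begin{equation}\label{eq:hit}
E_\partial\tau\le1/k,\qquad E_\pi\tau\le1/k+\Gamma .
\end{equation}
The first inequality is the first claim.

The function $\phi(x)=E_x\tau$ is increasing, and by the Markov property
$$
\tfrac12E_\partial\tau^2=E_\partial\int_0^\tau\phi(X_t)\,dt .
$$
Let $X'$ start from $\partial$ and evolve like $X$, except that it is reset to $\partial$ at each of its own successes. It can be coupled below the stationary version of $X$, so $E\phi(X'_t)\le E_\pi\tau$ for all $t$. Its cycles are independent and have mean length $E_\partial\tau$. Apply the renewal--reward theorem to bounded truncations of $\phi$, and then remove the truncation. This gives
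$$
E_\partial\int_0^\tau\phi(X_t)\,dt\le E_\partial\tau\cdot E_\pi\tau .
$$
With \eqref{eq:hit}, this is the second claim.
\end{proof}

\subsection{The subcritical regime on Galton--Watson trees}

The quantity $H_v$ determines how long a block of the parent must be. The quantity $M_v$ carries the factor $\lambda$ that is paid to enter $T_v$. We combine the two.

\begin{lemma}\label{lem:tree}
Let $1\le b<\gamma-2$ and $c\in(0,1]$. Choose $\sigma\in(0,1)$ with $(b+\sigma)(1+\sigma)<\gamma-2$, and put
\begin{equation}\label{eq:param}
\theta_v=d_v^{1/\sigma},\qquad\delta_v=c\,\theta_v^{-b}/d_v .
\end{equation}
For all sufficiently small $\lambda$, the block process on $\cT$ started from the root dies out almost surely.
\end{lemma}

\begin{proof}
First consider a finite tree, and let $Q_v=H_vM_v^\sigma$. Since $x(1+x)^{\sigma-1}\le x^\sigma$ for $x\ge0$, Lemma~\ref{lem:recursion} gives
\begin{align*}
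Q_v&\le(\lambda E\tau_v)^\sigma\bigg(\frac1{\delta_v}\prod_wr_w+\sum_wH_w\prod_{w'\ne w}r_{w'}\bigg)\\
&\le\Big(\frac\lambda{\delta_v}\Big)^\sigma\bigg(\frac1{\delta_v}\prod_wr_w^{1+\sigma}+\sum_wH_wr_w^\sigma\prod_{w'\ne w}r_{w'}^{1+\sigma}\bigg).
\end{align*}
By the two bounds on $r_w$ in Lemma~\ref{lem:child},
$$
r_w^{1+\sigma}\le1+2r_w^\sigma(r_w-1)\le1+\frac{4Q_w}{\theta_v},\qquad
H_wr_w^\sigma\le Q_w\le\theta_v\Big(1+\frac{4Q_w}{\theta_v}\Big).
$$
There are at most $d_v$ children, and $d_v\theta_v\le1/\delta_v$. Hence
\begin{equation}\label{eq:Q}
Q_v\le2\lambda^\sigma\delta_v^{-1-\sigma}\prod_w\Big(1+\frac{4Q_w}{\theta_v}\Big).
\end{equation}

Now cut $\cT$ at depth $m$, keeping the parameters \eqref{eq:param} given by the degrees in $\cT$. We show by induction from depth $m$ upward that $\E Q_v^\sigma\le1$ for $v\ne o$, where the expectation is over the degree and the descendants of $v$. Given $d_v$, the variables $Q_w$ of the children are independent, and their law does not depend on $d_v$. Also $(1+4Q_w/\theta_v)^\sigma\le1+4Q_w^\sigma/d_v$. So \eqref{eq:Q} and the induction hypothesis give
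$$
\E Q_v^\sigma\le2\lambda^{\sigma^2}\,\E\Big[\delta_v^{-\sigma(1+\sigma)}(1+4/d_v)^{d_v}\Big]
\le2e^4c^{-2}\lambda^{\sigma^2}\,\E\big[(1+\hat D)^{(b+\sigma)(1+\sigma)}\big].
$$
The same bound holds at depth $m$, where the product is empty. The last expectation is finite by \eqref{eq:forward}. So the right side is at most $1$ when $\lambda$ is small, independently of $m$.

At the root, $E\tau_o\le\delta_o^{-1}\prod_w(1+2Q_w/\theta_o)$. Thus $\tau_o$ is tight as $m\to\infty$. By Lemma~\ref{lem:age}, the extinction times of the block process on the truncated trees are tight as well. Every path has finitely many jumps, so these times increase to the extinction time on $\cT$. That time is therefore finite almost surely.
\end{proof}

\subsection{Main results for power law random graphs}

\begin{proof}[Proof of Theorems~\ref{thm:absence} and~\ref{thm:sirs}]
Take $b=a$ for the contact process with absences and $b=a+1$ for the SIRS model. In both cases $1<b<\gamma-2$, and so $\nu<\infty$. Use the parameters \eqref{eq:param} on $G$. By Assumption~\ref{ass:tail}, we can choose $c$ so small that Lemma~\ref{lem:upper-absence} or Lemma~\ref{lem:upper-sirs}, respectively, applies. Let $\lambda\le1$ be so small that Lemma~\ref{lem:tree} holds for arrows of rate $2\lambda$. We claim that
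\begin{equation}\label{eq:zeta}
\lim_{t\to\infty}\ \limsup_{n\to\infty}\ \sup_{s\ge t}\ \E|\zeta_s|/n=0 .
\end{equation}

Let $v$ be a uniformly chosen vertex, and let $u<t\le s$ and $m\ge1$. If $v\in\zeta_s$, follow a path that reaches $(v,s)$ backward for time $u$. One of the following must occur.
\begin{enumerate}
\item[(E1)] The backward path reaches distance $m$ from $v$.
\item[(E2)] Some vertex $x$ within distance $m$ of $v$ has $\theta_x\ge t-u$.
\item[(E3)] The backward path stays within distance $m$ of $v$ and avoids all blocks, including those that start at negative times.
\end{enumerate}
Reversing time and the direction of the arrows preserves the law of the arrows and blocks. So the probability that there is a path as in (E1) or (E3) does not depend on $s$, and all three bounds depend only on a ball of fixed radius around $v$. On $\cT$, a path that reaches depth $m$ must use $m$ arrows, at increasing times, along a geodesic from the root. By local convergence, $\limsup_n\sup_{s\ge t}\prob(v\in\zeta_s)$ is at most
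\begin{align*}
\E D\,\nu^{m-1}\frac{(2\lambda u)^m}{m!}
&+\prob\big(\theta_x\ge t-u\text{ for some $x\in\cT$ of depth at most }m\big)\\
&+\prob\big(\text{the block process on $\cT$ survives until time }u\big).
\end{align*}
Let $t\to\infty$, then $m\to\infty$, and then $u\to\infty$. By Lemma~\ref{lem:tree}, this proves \eqref{eq:zeta}. Theorem~\ref{thm:absence} follows from Lemma~\ref{lem:upper-absence}.

In the SIRS model, a vertex of $I_s$ has either been infected throughout $[s-u,s]$ or received a transmission in that window. The arrows after a given time are independent of the blocks and of the earlier arrows. So Lemma~\ref{lem:upper-sirs} gives, for every $K$,
\begin{align*}
\frac{\E|I_s|}n&\le e^{-u}+\frac{2\lambda}n\int_{s-u}^s\E\sum_{x\in\zeta_{t'}}d_x\,dt'\\
&\le e^{-u}+2\lambda u\bigg(K\sup_{t'\ge s-u}\frac{\E|\zeta_{t'}|}n+\E\big[(D+1)\one\{D\ge K\}\big]\bigg).
\end{align*}
By \eqref{eq:zeta}, $\rho(\lambda)\le e^{-u}+2\lambda u\,\E[(D+1)\one\{D\ge K\}]$. Letting $K\to\infty$ and then $u\to\infty$ proves Theorem~\ref{thm:sirs}.
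\end{proof}

\end{document}
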